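\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\d{\mathrm d}
\def\S{\mathcal S}
\def\La{\Lambda}
\def\veps{\varepsilon}
\def\we{\wedge}

\begin{document}

\title{A direct construction of strong solutions for regime-switching diffusion processes in an infinite state space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Shao's theorem on strong existence and pathwise uniqueness for diffusions with non-Lipschitz coefficients and state-dependent switching among countably many regimes. Both assertions come from one comparison estimate for approximate solutions. The proof uses no weak solutions, no Yamada--Watanabe principle and no well-posedness theorem for the equation in a fixed regime.
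\end{abstract}

\section{Introduction}

A regime-switching diffusion process (RSDP) is a diffusion whose coefficients are selected by a jump process, the jump rates depending in turn on the position of the diffusion. It is a pair $(X_t,\La_t)$ in $\R^d\times\S$, where $\S=\{1,2,\ldots,m\}$ and $2\le m\le\infty$, such that
\begin{equation}\label{eq-X}
\d X_t=b(t,X_t,\La_t)\,\d t+\sigma(t,X_t,\La_t)\,\d W_t
\end{equation}
and, as $\delta\downarrow0$,
\begin{equation}\label{eq-rate}
\p(\La_{t+\delta}=j\mid \La_t=i,\ X_t=x)=\mathbf 1_{\{i=j\}}+q_{ij}(x)\delta+o(\delta).
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion and $(q_{ij}(x))$ is a conservative $Q$-matrix. We write $q_i(x)=-q_{ii}(x)=\sum_{j\ne i}q_{ij}(x)$.

Shao \cite[Theorem 2.3]{Sh} proved that this system has a unique strong solution under a one-sided Osgood condition on $b$ and $\sigma$, with rates that may grow linearly in $i$. His proof combines a weak existence theorem for equations with jumps, the Yamada--Watanabe principle, a maximal moment estimate, and a comparison of holding times with those of auxiliary Markov chains.

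Later proofs, by Zhang \cite{Zh}, Xi and Zhu \cite{XZ}, and Xi, Yin and Zhu \cite{XYZ}, use interlacing, under various hypotheses. They have two stages. The first, usually quoted, is the well-posedness of \eqref{eq-X} in each fixed regime. The second restarts these solutions at random times from random data, joins the pieces, and proves non-explosion and uniqueness for the result. This route has the merit of allowing merely measurable rates \cite{Zh}.

The purpose of this work is to prove Shao's theorem in one stage. We run an Euler scheme on the pair $(X,\La)$ and compare two approximations until their distance reaches some $\delta<1$. Up to that time their regimes are equal. The diffusion components are therefore governed by the Osgood condition, while the regimes separate with probability $O(\delta)$. This one estimate makes the scheme Cauchy and gives uniqueness. The scheme is updated whenever it has moved by $\veps$, so its freezing error is at most $\veps$ by construction. Thus the whole theorem takes the same steps as the first stage of interlacing alone, with one more inequality, \eqref{est-La}. Only basic stochastic calculus is used.

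The ingredients have the following sources. Proving existence by showing that Euler approximations are Cauchy in probability is Krylov's method \cite{Kr}. It was extended to Osgood conditions by Lan and Wu \cite{LW} and, with jumps, by Geiss \cite{Ge}. Monotonicity theorems of this kind do not cover switching, because the squared $L^2$-distance between the jump coefficients at $x$ and $y$ is in general of order $|x-y|$, not $|x-y|^2$. Partitions by exit times go back to Bichteler \cite{Bi} and Karandikar \cite{Ka}. Lemma \ref{lem-B} is an elementary stochastic Bihari inequality; compare \cite{FZ,Ge}. The separation time of the regimes is used in \cite{Sh}, and it is estimated by compensation in the uniqueness proof of \cite{XZ}. Euler schemes for state-dependent switching are studied in \cite{YMYC,Sh2}; in \cite{YMYC} they yield existence for finitely many regimes by way of weak convergence. Our contribution is the combination of these ideas into a single comparison.

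Section 2 contains the theorem and its complete proof. In Section 3 we record how the strong Feller theorem of \cite{Sh} follows from its classical counterpart without switching.

\section{Existence and uniqueness of the strong solution}

We work on a filtered probability space satisfying the usual conditions. It carries a Brownian motion $W$ and an independent Poisson random measure $N$ on $[0,\infty)\times\R$ with intensity $\d t\,\d z$, both relative to the filtration. For $j\neq i$ put
\[
a_{ij}(x)=\sum_{k<i}q_k(x)+\sum_{k<j,\,k\ne i}q_{ik}(x),\qquad
\Gamma_{ij}(x)=\big[a_{ij}(x),\,a_{ij}(x)+q_{ij}(x)\big),
\]
and let $h(x,i,z)=\sum_{j\ne i}(j-i)\mathbf 1_{\Gamma_{ij}(x)}(z)$. As in \cite{Sh}, the rule \eqref{eq-rate} is understood through Skorokhod's representation
\begin{equation}\label{eq-La}
\d\La_t=\int_\R h(X_t,\La_{t-},z)\,N(\d t,\d z).
\end{equation}
A solution is an adapted $\R^d\times\S$-valued process on $[0,\infty)$, with $X$ continuous and $\La$ c\`adl\`ag, that satisfies \eqref{eq-X} and \eqref{eq-La}. It is strong if it is adapted to the augmented filtration of $(W,N)$.

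Throughout, $b$ and $\sigma$ are Borel and continuous in $x$, and $\sup_{|x|\le R}|b(t,x,i)|$ is locally integrable in $t$ for all $R$ and $i$. Remark \ref{rem-conv} explains why these conventions, left implicit in the statement in \cite{Sh}, are needed. Write $\|\cdot\|$ for the Hilbert--Schmidt norm and set
\[
\mathscr U=\Big\{u\in C^1((0,\infty);[1,\infty)):\ \int_0^1\frac{\d r}{ru(r)}=\infty,\ \ \liminf_{r\downarrow0}\big(u(r)+ru'(r)\big)>0\Big\}.
\]
The hypotheses are those of \cite[Theorem 2.3]{Sh}. They are to hold for all $t\ge0$, $x,y\in\R^d$ and $i,j\in\S$, with positive constants $\kappa,c_q,\alpha$.
\begin{itemize}
\item[(A1)] $q_{ij}(x)=0$ if $|j-i|>\kappa$.
\item[(A2)] $|q_{ij}(x)-q_{ij}(y)|\le c_q|x-y|$.
\item[(A3)] $\langle x,b(t,x,i)\rangle\le c(t)(1+|x|^2)$ and $\|\sigma(t,x,i)\|^2\le c(t)(1+|x|^2)$, where $c$ is positive, continuous and integrable on bounded intervals.
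\item[(A4)] $q_i(x)\le\alpha i$.
\item[(A5)] For some $u\in\mathscr U$ and some positive, continuous, increasing functions $C_i$,
\[
\langle x-y,b(t,x,i)-b(t,y,i)\rangle+\tfrac12\|\sigma(t,x,i)-\sigma(t,y,i)\|^2\le C_i(t)\rho(|x-y|^2),
\]
where $\rho(r)=ru(r)$ for $r>0$ and $\rho(0)=0$.
\end{itemize}

\begin{thm}\label{main}
Under {\rm(A1)--(A5)}, for every $(x_0,i_0)\in\R^d\times\S$ the system \eqref{eq-X}, \eqref{eq-La} has a non-explosive strong solution starting from $(x_0,i_0)$, and pathwise uniqueness holds.
\end{thm}

We first note some direct consequences of the hypotheses. Since $u\in\mathscr U$, we have $\rho(r)\ge r$, and $\rho$ is increasing on some interval $[0,r_0]$ with $r_0>0$. For $R\ge1$ the function
\[
g_R(t)=\sup\big\{|b(t,x,i)|+\|\sigma(t,x,i)\|^2:\ |x|\le R+1,\ i\le R\big\}
\]
is locally integrable. By (A1) and (A4),
\begin{equation}\label{h-bound}
|h(x,i,z)|\le\kappa\mathbf 1_{[0,\alpha i^2]}(z),\qquad \int_\R|h(x,i,z)|\,\d z\le\kappa\alpha i.
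\end{equation}
For fixed $i$, the function $h$ involves at most $2\kappa$ intervals, and by (A1) and (A2) their endpoints are finite sums of Lipschitz functions of $x$. Hence there are constants $L_R$ with
\begin{equation}\label{h-lip}
\int_\R|h(x,i,z)-h(y,i,z)|\,\d z\le L_R|x-y|,\qquad i\le R.
\end{equation}

Now fix $(x_0,i_0)$. Let $(X,\La)$ be an adapted $\R^d\times\S$-valued process with $X$ continuous and $\La$ c\`adl\`ag, and put
\[
\tau_R=\inf\{t\ge0:\ |X_t|^2+\La_t\ge R\}.
\]
For $0<\veps\le1/8$, we call $(X,\La)$ an \emph{$\veps$-solution} if there is a predictable process $\bar X$ with $|\bar X-X|\le\veps$ such that, for $t\le\tau_{1/\veps}$,
\begin{equation}\label{approx}
\begin{split}
X_t&=x_0+\int_0^tb(s,\bar X_s,\La_{s-})\,\d s+\int_0^t\sigma(s,\bar X_s,\La_{s-})\,\d W_s,\\
\La_t&=i_0+\int_0^t\!\int_\R h(\bar X_s,\La_{s-},z)\,N(\d s,\d z).
\end{split}
\end{equation}
The condition weakens as $\veps$ increases, and a solution is an $\veps$-solution for every $\veps$. The proof of the theorem needs three lemmas.

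\begin{lem}\label{lem-E}
For every $\veps\in(0,1/8]$ there is an $\veps$-solution adapted to the augmented filtration of $(W,N)$.
\end{lem}

\begin{proof}
Start from $(x_0,i_0)$ at $\theta_0=0$, and suppose the process is defined up to $\theta_k<\infty$. If $|X_{\theta_k}|^2+\La_{\theta_k}\ge1/\veps$, keep it constant from then on and put $\theta_{k+1}=\infty$. Otherwise continue it by the integrals in \eqref{approx}, with $(\bar X_s,\La_{s-})$ replaced by $(X_{\theta_k},\La_{\theta_k})$, up to and including
\[
\theta_{k+1}=\inf\{t>\theta_k:\ |X_t-X_{\theta_k}|\ge\veps\ \text{ or }\ \La_t\ne\La_{\theta_k}\}.
\]
Put $\bar X_0=x_0$ and $\bar X=X_{\theta_k}$ on $(\theta_k,\theta_{k+1}]$. On this interval $|\bar X_s-X_s|\le\veps$ and $\La_{s-}=\La_{\theta_k}$. Also $\La$ stays in $\S$, because $i+h(x,i,z)\in\S$.

It remains to see that $\theta_k\to\infty$. Extend the integrands by zero outside $\bigcup_k(\theta_k,\theta_{k+1}]$. They obey the deterministic bounds given by $g_{1/\veps}$ and by \eqref{h-bound} with $i\le1/\veps$, so their integrals define a c\`adl\`ag process on all of $[0,\infty)$. This process moves by at least $\veps$ between consecutive finite times $\theta_k$. Since it has left limits, these times have no finite limit.
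\end{proof}

\begin{lem}\label{lem-B}
Let $I\subset(0,\infty)$ be a closed interval with left endpoint $a>0$, and let $\phi\in C^1((0,\infty))$ be positive, and nondecreasing on $I$. Put $\Psi(v)=\int_a^v\d r/\phi(r)$. Suppose that $U_t=U_0+\int_0^t\beta_s\,\d s+M_t$ takes values in $I$, where $U_0$ is constant and $M$ is a c\`adl\`ag local martingale. If $\beta_t\le k(t)\phi(U_t)$ for a.e.\ $t$, with $k\ge0$ deterministic and locally integrable, then
\[
\E\Psi(U_T)\le\Psi(U_0)+\int_0^Tk(t)\,\d t,\qquad T>0.
\]
\end{lem}

\begin{proof}
Since $\Psi$ is concave on $I$, the second-order term and the jump corrections in It\^o's formula are nonpositive. Thus
\[
0\le\Psi(U_t)\le\Psi(U_0)+\int_0^tk(s)\,\d s+\int_0^t\Psi'(U_{s-})\,\d M_s.
\]
The last term is a local martingale bounded below on $[0,T]$, so its expectation is at most $0$.
\end{proof}

\begin{lem}\label{lem-C}
For all $T,\eta>0$ there is $\veps>0$ such that any two $\veps$-solutions $(X,\La)$ and $(Y,\La')$ satisfy
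\[
\p\Big(\sup_{t\le T}\big(|X_t-Y_t|+|\La_t-\La'_t|\big)>\eta\Big)\le\eta.
\]
\end{lem}

\begin{proof}
Take $R>1$, then $\delta>0$, then $\veps>0$, subject to
\[
\delta\le\eta\we\tfrac18,\qquad 2\delta^2\le r_0,\qquad \veps<\delta^2\we\tfrac1R,\qquad 2\veps\int_0^Tg_R(t)\,\d t\le1.
\]
Let $\tau_R$ and $\tau_R'$ be the exit times of the two processes. Put $Z=X-Y$, $\bar Z=\bar X-\bar Y$ and
\[
\zeta=\inf\{t\ge0:\ |Z_t|+|\La_t-\La_t'|\ge\delta\},\qquad \tau=T\we\zeta\we\tau_R\we\tau_R'.
\]
The regimes are integers and $\delta<1$. Hence for $0<t\le\tau$,
\begin{equation}\label{before}
\La_{t-}=\La'_{t-}\le R,\qquad |\bar X_t|,|\bar Y_t|\le R+1,\qquad |Z_t|\le\delta,\qquad|\bar Z_t-Z_t|\le2\veps.
\end{equation}
It suffices to make $\p(\zeta\le T)\le\eta$. By right continuity, $\zeta\le T$ implies that $\tau_R\we\tau_R'\le T$, or $\La_\tau\ne\La_\tau'$, or $|Z_\tau|\ge\delta$. We estimate these three events in turn.

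\smallskip
$1^\circ$ \emph{Exit.} Let $U_t=|X_{t\we\tau_R}|^2+\La_{t\we\tau_R}\ge1$. Apply It\^o's formula and compensate $N$. By (A3) and \eqref{h-bound}, for a.e.\ $t<\tau_R$ the drift of $U$ is at most
\[
3c(t)(1+|\bar X_t|^2)+2\veps g_R(t)+\kappa\alpha\La_t\le\big(6c(t)+2\veps g_R(t)+\kappa\alpha\big)U_t.
\]
Here $2\veps g_R$ pays for replacing $X_t$ by $\bar X_t$ in $2\langle X_t,b(t,\bar X_t,\La_t)\rangle$, and we used $1+|\bar X_t|^2\le2(1+|X_t|^2)$. Lemma \ref{lem-B} with $\phi(r)=r$ and $I=[1,\infty)$ gives
\begin{equation}\label{est-exit}
\p(\tau_R\le T)\log R\le\E\log U_T\le K:=\log(|x_0|^2+i_0)+1+\int_0^T(6c(t)+\kappa\alpha)\,\d t.
\end{equation}
The same bound holds for $\tau_R'$.

\smallskip
$2^\circ$ \emph{Separation of the regimes.} By \eqref{before}, the compensation formula and \eqref{h-lip},
\begin{equation}\label{est-La}
\begin{split}
\p(\La_\tau\ne\La_\tau')\le\E|\La_\tau-\La'_\tau|
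&\le\E\int_0^\tau\!\!\int_\R|h(\bar X_t,\La_{t-},z)-h(\bar Y_t,\La_{t-},z)|\,\d z\,\d t\\
&\le3L_RT\delta.
\end{split}
\end{equation}

$3^\circ$ \emph{Separation of the diffusions.} Now let $U_t=\veps+|Z_{t\we\tau}|^2\in[\veps,r_0]$. For $0<t\le\tau$, \eqref{before} and $\delta,\veps\le1/8$ give
\[
|\bar Z_t|^2\le|Z_t|^2+4\veps(\delta+\veps)\le U_t,\qquad \veps\le U_t\le\rho(U_t).
\]
With $i=\La_{t-}$, (A5) therefore bounds the drift of $U$ as follows:
\begin{align*}
&2\langle Z_t,b(t,\bar X_t,i)-b(t,\bar Y_t,i)\rangle+\|\sigma(t,\bar X_t,i)-\sigma(t,\bar Y_t,i)\|^2\\
&\qquad\le2C_i(t)\rho(|\bar Z_t|^2)+8\veps g_R(t)\le k_R(t)\rho(U_t),
\end{align*}
where $k_R=2\max_{j\le R}C_j+8g_R$. Since $U_0=\veps$, Lemma \ref{lem-B} with $\phi=\rho$ and $I=[\veps,r_0]$ gives
\begin{equation}\label{est-X}
\p(|Z_\tau|\ge\delta)\int_\veps^{\delta^2}\frac{\d r}{\rho(r)}\le\int_0^Tk_R(t)\,\d t.
\end{equation}

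Together, \eqref{est-exit}--\eqref{est-X} yield
\[
\p(\zeta\le T)\le\frac{2K}{\log R}+3L_RT\delta+\Big(\int_\veps^{\delta^2}\frac{\d r}{\rho(r)}\Big)^{-1}\int_0^Tk_R(t)\,\d t.
\]
Choose $R$, then $\delta$, then $\veps$ so that each term is at most $\eta/3$. The last choice is possible because $\int_{0+}\d r/\rho(r)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Two solutions are $\veps$-solutions for every $\veps$, so they are indistinguishable by Lemma \ref{lem-C}.

For existence, let $(X^n,\La^n)$, $n\ge8$, be the $(1/n)$-solutions of Lemma \ref{lem-E}. By Lemma \ref{lem-C} they are Cauchy in probability, uniformly on bounded intervals. Pass to a subsequence that converges almost surely, uniformly on bounded intervals. The limit $(X,\La)$ is defined on $[0,\infty)$ and adapted to the augmented filtration of $(W,N)$, with $X$ continuous and $\La$ c\`adl\`ag and $\S$-valued.

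Fix $T$. Almost surely, $\bar X^n\to X$ uniformly on $[0,T]$, and for all large $n$ we have $\La^n=\La$ and $|X^n|^2+\La^n<n$ on $[0,T]$. For such $n$, \eqref{approx} holds at time $T$. Let $\Delta^nb$, $\Delta^n\sigma$, $\Delta^nh$ be the differences between the coefficients evaluated at $(\bar X^n_s,\La^n_{s-})$ and at $(X_s,\La_{s-})$, and put
\[
A^n_t=\int_0^t\Big(|\Delta^nb|+\|\Delta^n\sigma\|^2+\int_\R|\Delta^nh|\,\d z\Big)\d s,\qquad\gamma_n=\inf\{t:A^n_t\ge1\}.
\]
Then $A^n_T\to0$ almost surely, by continuity in $x$, dominated convergence (with $g_R$ for a path-dependent $R$) and \eqref{h-lip}. Hence $\p(\gamma_n\le T)\to0$ and $\E A^n_{T\we\gamma_n}=\E[A^n_T\we1]\to0$. The It\^o isometry and the compensation formula, applied up to $T\we\gamma_n$, now show that the three integrals in \eqref{approx} converge in probability to the corresponding integrals along $(X_s,\La_{s-})$. So the integral forms of \eqref{eq-X} and \eqref{eq-La} hold almost surely at each $T$, and by right continuity at all $T$ simultaneously.
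\end{proof}

\begin{rem}
The solution does have the rates \eqref{eq-rate}. Compensating $N$ in \eqref{eq-La} shows that $\mathbf 1_{\{\La_t=j\}}-\int_0^tq_{\La_sj}(X_s)\,\d s$ is a local martingale. By (A1) and (A4) the integrand is bounded in absolute value by $\alpha(j+\kappa)$, so this is a martingale. The integrand is also right-continuous, and \eqref{eq-rate} follows by dominated convergence. Irreducibility of $(q_{ij}(x))$, assumed in \cite{Sh}, is not needed anywhere.
\end{rem}

\begin{rem}\label{rem-conv}
Neither convention on the coefficients can be omitted. Continuity in $x$ is invoked in the proof in \cite{Sh}. Without it, take $d=1$, $\sigma=0$ and $b(x)=\mathbf 1_{\{x<0\}}-\mathbf 1_{\{x\ge0\}}$, which satisfy (A3) and (A5). A solution from $0$ would have $X_t^2$ nonincreasing, so $X\equiv0$, contradicting $b(0)=-1$. For integrability in time, take $d=2$, $\sigma=0$ and $b(t,x)=Jx/t$ for $t>0$, with $J$ the rotation by $\pi/2$. Again (A3) and (A5) hold, but the drift is not integrable along any continuous path from $x_0\ne0$.

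Moreover, our integrability convention follows from local integrability of $t\mapsto b(t,x,i)$ for each fixed $(x,i)$. Indeed, if $|x|\le R$, one of the $2d$ points $y=\pm(R+1)\sqrt d\,e_k$ satisfies $\langle y,b(t,x,i)\rangle\le-(R+1)|b(t,x,i)|$. By (A5),
\[
|b(t,x,i)|\le\langle x-y,b(t,x,i)\rangle\le|x-y|\,|b(t,y,i)|+C_i(t)\rho(|x-y|^2),
\]
and $|x-y|$ stays in a compact subset of $(0,\infty)$.
\end{rem}

\section{Strong Feller property for time-homogeneous RSDPs}

This section is not used above. For completeness we derive \cite[Theorem 3.1]{Sh}. The fact that the strong Feller property passes from the fixed regimes to a state-dependent switching process is due to Zhang \cite{Zh} and Nguyen and Yin \cite{NY}, and we claim no novelty for it.

Let $b$ and $\sigma$ be independent of $t$. We quote two standard facts. First, the solutions of a well-posed time-homogeneous equation form a Markov family, so $P_tf(x,i)=\E_{x,i}f(X_t,\La_t)$ is a semigroup on bounded Borel functions. Second, if $b_0$ and $\sigma_0$ are Lipschitz and $\sigma_0\sigma_0^*\ge\lambda\,\mathrm{Id}$ with $\lambda>0$, then for the diffusion $\d\xi_t=b_0(\xi_t)\,\d t+\sigma_0(\xi_t)\,\d W_t$ the map $x\mapsto\E_x\varphi(\xi_s)$ is continuous for every $s>0$ and bounded Borel $\varphi$; see \cite{PZ}.

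\begin{thm}
Assume {\rm(A1)--(A4)}. Suppose that for each $i$ the maps $b(\cdot,i)$ and $\sigma(\cdot,i)$ are Lipschitz and $\sigma(\cdot,i)\sigma(\cdot,i)^*\ge\lambda_i\,\mathrm{Id}$ with $\lambda_i>0$. Then $P_tf$ is continuous for every $t>0$ and bounded Borel $f$.
\end{thm}

\begin{proof}
Theorem \ref{main} applies with $u\equiv1$. Start from $(x,i)$, and let $X^{(i)}$ solve \eqref{eq-X} from $x$ with the regime fixed at $i$. Until the first atom of $N$ with $z\in[0,\alpha i^2]$ we have $\La=i$ by \eqref{h-bound}, and hence $X=X^{(i)}$ by uniqueness for Lipschitz equations. For $0<s<t$, the identity $P_tf=P_sP_{t-s}f$ therefore gives
\[
\sup_{x}\big|P_tf(x,i)-\E_x\big[(P_{t-s}f)(X^{(i)}_s,i)\big]\big|\le2\alpha i^2s\,\sup|f|.
\]
Letting $s\downarrow0$ shows that $P_tf(\cdot,i)$ is a uniform limit of continuous functions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} K. Bichteler, Stochastic integration and $L^p$-theory of semimartingales, Ann. Probab. 9 (1981), 49--89.

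\bibitem{FZ} S. Fang, T. Zhang, A study of a class of stochastic differential equations with non-Lipschitzian coefficients, Probab. Theory Related Fields 132 (2005), 356--390.

\bibitem{Ge} S. Geiss, Concave and other generalizations of stochastic Gronwall inequalities, arXiv:2204.06042.

\bibitem{Ka} R. L. Karandikar, On pathwise stochastic integration, Stochastic Process. Appl. 57 (1995), 11--18.

\bibitem{Kr} N. V. Krylov, A simple proof of the existence of a solution of It\^o's equation with monotone coefficients, Theory Probab. Appl. 35 (1990), 583--587.

\bibitem{LW} G. Lan, J.-L. Wu, New sufficient conditions of existence, moment estimations and non confluence for SDEs with non-Lipschitzian coefficients, arXiv:1404.0826.

\bibitem{NY} D. H. Nguyen, G. Yin, Modeling and analysis of switching diffusion systems: past-dependent switching with a countable state space, arXiv:1706.05301.

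\bibitem{PZ} S. Peszat, J. Zabczyk, Strong Feller property and irreducibility for diffusions on Hilbert spaces, Ann. Probab. 23 (1995), 157--172.

\bibitem{Sh} J. Shao, Strong solutions and strong Feller properties for regime-switching diffusion processes in an infinite state space, arXiv:1506.08946.

\bibitem{Sh2} J. Shao, Invariant measures and Euler--Maruyama's approximations of state-dependent regime-switching diffusions, arXiv:1710.09168.

\bibitem{XYZ} F. Xi, G. Yin, C. Zhu, Regime-switching jump diffusions with non-Lipschitz coefficients and countably many switching states: existence and uniqueness, Feller, and strong Feller properties, arXiv:1810.08334.

\bibitem{XZ} F. Xi, C. Zhu, On Feller and strong Feller properties and exponential ergodicity of regime-switching jump diffusion processes with countable regimes, arXiv:1702.01048.

\bibitem{YMYC} G. Yin, X. Mao, C. Yuan, D. Cao, Approximation methods for hybrid diffusion systems with state-dependent switching processes: numerical algorithms and existence and uniqueness of solutions, SIAM J. Math. Anal. 41 (2010), 2335--2352.

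\bibitem{Zh} S.-Q. Zhang, Regime-switching diffusion processes: strong solutions and strong Feller property, arXiv:1603.03619.

\end{thebibliography}

\end{document}
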